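\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\E}{\mathsf{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\nNE}{n_{\mathrm{NE}}}
\newcommand{\nBE}{n_{\mathrm{BE}}}

\title{The two-state Bose-Hubbard model at arbitrary repulsion:\\
Exact non-ergodicity of the superfluid phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-ergodic part $\nNE$ of the particle momentum distribution is studied
for the Bose-Hubbard model with an immobile ground state and a mobile excited
one. This quantity was known in the random phase approximation for hard-core
bosons. We prove, without approximations, that it is positive throughout the
superfluid phase, at any finite repulsion as well as for hard cores, and for
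any summable hopping. For the usual sign of hopping, $\nNE\geq\kappa\xi^2$,
where $\xi$ is the order parameter and $\kappa>0$ is explicit. For hard cores
one can take $\kappa=\rho/(1-\rho)$, with $\rho$ the ground state occupation.
On hypercubic lattices of large finite dimension, $\nNE$ is shown to exceed
the condensate density near the mean field tricritical point. The effect is
traced to locally conserved occupations rather than to the Pauli statistics.

\medskip\noindent
PACS: 03.75.Hh, 03.75.Lm, 05.30.Jp, 67.85.-d
\end{abstract}

\section{Introduction}

The Bose-Hubbard model (BHM) \cite{Fisher} is the basic lattice model of the
transition between a normal (NO) phase and a superfluid (SF) phase with a
Bose-Einstein (BE) condensate, as observed in optical lattices \cite{Greiner}.
Since tunnelling is easier from an excited vibrational level of a well, it is
natural to consider a version with two local states, of which only the upper
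one is mobile. Its phase diagram and spectrum were found by Stasyuk and
Velychko \cite{SV11a,SV11b} in the hard-core boson (HCB) limit, within the
mean field and random phase approximations (MFA and RPA). The NO-SF transition
changes its order at a tricritical point. The model is a relative of the
bosonic Falicov-Kimball model \cite{BV}.

An observable is non-ergodic if its correlation function keeps a constant part
at long times. The temperature Green's function (GF) then has an extra term at
zero frequency, and the isothermal and isolated susceptibilities differ.
Conserved quantities bound this term from below \cite{Mazur,Suzuki}. It has
been studied for the Hubbard model in dynamical mean field theory
\cite{Watz}, and conditions for its absence at nonzero wave vector were given
in \cite{Chiba}. For lattice bosons it was calculated in the RPA, first for
the ordinary HCB model \cite{SM} and then for the two-state HCB model
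\cite{SV12}. According to \cite{SV12}, the non-ergodic part of the momentum
distribution appears in the SF phase and becomes comparable with the ergodic
part near the tricritical point. That work asked whether the effect survives
at finite repulsion and in the standard BHM, or is caused by the Pauli
statistics of hard cores. It also noted that the RPA treatment is not fully
self-consistent. We know of no later answer, and of no result on this
contribution beyond the RPA.

In the present article we prove that \emph{a condensate in the two-state model
is always accompanied by a non-ergodic part of the momentum distribution}.
After extending the RPA formula to finite repulsion (section~3), we derive the
main result, the exact bounds \eqref{main} and \eqref{mainlim} (section~4).
They hold wherever the order parameter is nonzero. For hard cores we sharpen
the bound and also establish the condensate in two regions, one of them next
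to the tricritical point (section~5). Section~6 shows that the immobility of
the ground state is essential.

Several ideas are borrowed. Conserved occupations act as a self-generated
disorder, as in \cite{Smith}, and the quantity we estimate is an analogue of
the glassy fraction of a disordered Bose gas \cite{HM,Yukalov}. Martingale
differences are a standard tool for lower bounds on fluctuations in random
systems \cite{WA}. Section~5 uses the methods of \cite{DLS,FL,BC}; reflection
positivity was applied to annealed diluted quantum spins in \cite{KL}. Prime
lengths were used to exclude degeneracies in chains in \cite{KLW,ST}.

\section{The model and the non-ergodic part of the momentum distribution}

On a periodic lattice of $N$ sites, consider the Hamiltonian
\begin{align}
H&=\sum_i\Big[-\mu n_i^b+(\delta-\mu)n_i+\frac{U_b}{2}n_i^b(n_i^b-1)
 +\frac{U_c}{2}n_i(n_i-1)+U_{bc}n_i^bn_i\Big]\notag\\
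&\quad-\sum_{ij}J_{ij}c_i^+c_j-h\sum_i(c_i+c_i^+).
\label{H}
\end{align}
Here $n_i^b=b_i^+b_i$ and $n_i=c_i^+c_i$ count the bosons in the ground and
excited states, and $h\geq0$ is a symmetry-breaking source. The matrix
$J_{ij}$ (equal to $-t'_{ij}$ of \cite{SV12}) is Hermitian and translation
invariant, $J_{ii}=0$, and $J=\sum_j|J_{ij}|$ does not depend on $N$. The
sign used in \cite{SV12} is $J_{ij}\geq0$. We treat \emph{finite repulsion},
$0<U_b,U_c,U_{bc}<\infty$, and the \emph{HCB limit}, $n_i^b+n_i\leq1$.
Deleting the $b$-particles gives the standard BHM. The temperature
$\Theta=1/\beta$ is positive. At finite $N$ the repulsion grows quadratically
with the particle number, so the spectrum is discrete and all polynomial
averages below exist.

Put $\xi=\av{c_i}$. The symbol $\lim$ means $N\to\infty$ followed by $h\to+0$,
along any subsequences on which the quantities involved converge. In relations
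containing $\lim$, the symbol $\xi$ stands for its limit. The SF phase is
defined by $\lim\xi\neq0$. Fourier components are
$\hat c_q=N^{-1/2}\sum_j\e^{-\ii qj}c_j$, and similarly for other quantities.

Let $P_E$ be the spectral projectors of $H$ and $Z=\Sp\e^{-\beta H}$. The
non-ergodic part of the momentum distribution $\av{\hat c_q^+\hat c_q}$ is the
infinite-time average of $\av{\hat c_q^+(t)\hat c_q}$,
\begin{equation}
W(q)=\frac1Z\sum_E\e^{-\beta E}\Sp\big(P_E\hat c_q^+P_E\hat c_q\big),
\qquad \nNE=\frac1N\sum_{q\neq0}W(q).
\label{W}
\end{equation}
The product $\beta W(q)$ is the extra zero-frequency term of the temperature
GF. Thus, for $q\neq0$, $W(q)$ is the exact counterpart of
$\mathcal G_{\mathrm I}(q)/\beta$ in \cite{SV12}. The occupation of the excited
state splits as $\av{n_i}=\nBE+n_{\mathrm E}+\nNE$, where
$\nBE=\av{\hat c_0^+\hat c_0}/N$ is the condensate density and $n_{\mathrm E}$
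is the ergodic part.

Every $n_i^b$ commutes with $H$. Given their values $\eta=(\eta_i)$, the mobile
particles have the Hamiltonian
\begin{equation}
H_\eta=\sum_i\Big[\varepsilon_{\eta_i}n_i+\frac{U_c}{2}n_i(n_i-1)\Big]
-\sum_{ij}J_{ij}c_i^+c_j-h\sum_i(c_i+c_i^+),\qquad
\varepsilon_l=\delta-\mu+U_{bc}\,l.
\end{equation}
In the HCB limit the sites with $\eta_i=1$ are simply closed to them. Let
$Z_\eta$ and $\av{\cdot}_\eta$ be the corresponding partition function and
average. The configuration $\eta$ has the probability
\begin{equation}
\mathsf P(\eta)\propto Z_\eta\prod_i\pi_{\eta_i},\qquad
\pi_l\propto\e^{\beta\mu l-\beta U_bl(l-1)/2},\qquad\sum_l\pi_l=1,
\label{P}
\end{equation}
and $\E$ denotes the average over $\mathsf P$. Introduce the local order
parameter and its spectral density,
\begin{equation}
m_i=\av{c_i}_\eta,\qquad\E\,m_i=\xi,\qquad F(q)=\E\,|\hat m_q|^2.
\end{equation}
The operator $A=T^{-1}\int_0^T\hat c_q(t)\,\mathrm dt$ has
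$\av{A}_\eta=\hat m_q$, and $\av{A^+A}_\eta\geq|\av{A}_\eta|^2$. Hence
\begin{equation}
\frac1{T^2}\int_0^T\!\!\int_0^T\av{\hat c_q^+(t)\hat c_q(t')}\,
\mathrm dt\,\mathrm dt'\geq F(q)\quad\text{for all }T>0,
\qquad W(q)\geq F(q).
\label{Mazur}
\end{equation}
This is the Mazur-Suzuki inequality for the functions of $\eta$. All our lower
bounds are bounds on $F$. By \eqref{Mazur}, they remain true when the
thermodynamic limit is taken \emph{before} the limit of infinite time.

\section{Temperature Green's functions at finite repulsion}

We first answer the question of \cite{SV12} within the approximation used
there. The later proofs do not rely on this approximation. Let $J_{ij}\geq0$
and $h=0$, and write $c=X+\ii Y$ with Hermitian $X$, $Y$. The hopping becomes
$-\sum_{ij}J_{ij}(X_iX_j+Y_iY_j)$. The single-site MFA Hamiltonian is
$H_1=H_{\mathrm{at}}-2J\xi X$, where $H_{\mathrm{at}}$ is the square bracket
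in \eqref{H} and $\xi>0$ minimizes $J\xi^2-\Theta\ln\Sp\e^{-\beta H_1}$.

At a given $n^b$, the operator $H_1$ is a real tridiagonal matrix with nonzero
off-diagonal entries. Its levels $|\nu\rangle$ are therefore simple and real,
and $Y_{\nu\nu}=0$. With Gibbs weights $w_\nu$, the connected single-site GF of
the pair $(X,Y)$ is
\begin{equation}
\chi_0(\ii\omega_n)=K(\ii\omega_n)+\beta v\,\delta_{n,0}\,\mathrm{diag}(1,0),
\qquad v=\sum_\nu w_\nu(X_{\nu\nu}-\xi)^2.
\end{equation}
The matrix $K(\ii\omega)$ collects the transitions between different levels.
It tends to a diagonal matrix $\mathrm{diag}(K_x,K_y)$ as $\omega\to0$. Gauge
invariance gives $2JK_y=1$, and the minimum condition gives
$2J(K_x+\beta v)\leq1$.

The RPA reads $\chi=(1-2J_q\chi_0)^{-1}\chi_0$, with
$J_q=\sum_jJ_{0j}\e^{\ii qj}$. Subtracting the $\omega\to0$ limit from the
value at $\omega_n=0$ and dividing by $\beta$, we get, for $J_q<J$,
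\begin{equation}
W_{\mathrm{RPA}}(q)=\frac{v}{(1-2J_qK_x)(1-2J_qK_x-2\beta J_qv)}\,.
\label{RPA}
\end{equation}
Both factors in the denominator are positive. For hard cores, in the notation
of \cite{SV12}, $v=b'\sin^22\vartheta$ and
$K_x=\av{\sigma^z}_0\cos^22\vartheta/E$, and the formula of that work is
recovered.

It remains to see that $v>0$ at finite $U_c$. Take $n^b=0$. Put
$f(n)=(\varepsilon_0+U_cn)^{-1}$ where this denominator is positive, and
$f(n)=0$ otherwise. Then $[H_{\mathrm{at}},f(n)c]=-c$ up to an operator of
finite rank, and
\[
[2X,f(n)c]=[f(n+1)-f(n)]\,c^2+nf(n-1)-(n+1)f(n).
\]
The entries of this band matrix tend to zero as $n\to\infty$. Thus
$[H_1,f(n)c]=-c+Q$ with $Q$ compact. The commutator has zero diagonal elements,
so $X_{\nu\nu}=c_{\nu\nu}=Q_{\nu\nu}\to0$ as $\nu\to\infty$. The numbers
$X_{\nu\nu}$ cannot all equal $\xi>0$, which gives $v>0$. Therefore, \emph{in
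the RPA the SF phase is non-ergodic at every finite repulsion, both in the
two-state model and in the standard BHM.}

\section{Conserved occupations and the exact non-ergodic contribution}

We now work with the exact Gibbs state, at finite repulsion unless stated
otherwise. The difficulty is that neither the correlations of the $\eta_i$ nor
the dependence of $m_i$ on distant occupations is under control in the SF
phase. The argument below needs only single-site estimates, uniform in $\eta$
and $N$.

\paragraph{Local density.}
Let $E_r$ and $w_r$ be the levels and Gibbs weights of $H_\eta$. From
$x\geq1-\e^{-x}$ we get the energy-entropy inequality
\[
\beta\av{c_i^+[H_\eta,c_i]}_\eta=\sum_{rs}w_r|(c_i)_{sr}|^2\beta(E_s-E_r)
\geq\sum_{rs}|(c_i)_{sr}|^2(w_r-w_s)=-1.
\]
The commutator equals
\begin{equation}
[H_\eta,c_i]=-(\varepsilon_{\eta_i}+U_cn_i)c_i+\sum_jJ_{ij}c_j+h.
\label{eom}
\end{equation}
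With $\nu_i=\av{n_i}_\eta$, the Schwarz inequality now gives
\begin{equation}
\varepsilon_{\eta_i}\nu_i+U_c\av{n_i(n_i-1)}_\eta
\leq\Theta+\sum_j|J_{ij}|\sqrt{\nu_i\nu_j}+h\sqrt{\nu_i}\,.
\label{ee}
\end{equation}
Apply this at a site where $\nu_i$ takes its largest value $\nu$. If $\nu\geq1$,
then $U_c\nu(\nu-1)\leq(\Theta+J+h+|\delta-\mu|)\nu$. Hence, for all $i$ and
$\eta$,
\begin{equation}
|m_i|^2\leq\nu_i\leq n_*\equiv1+\frac{\Theta+J+h+|\delta-\mu|}{U_c}\,.
\label{nstar}
\end{equation}

\paragraph{Probability of a given occupation.}
Fix a site $j$, and let $V$ be the sum of the terms of $H_\eta$ that change
$n_j$. By \eqref{nstar}, $|\av{V}_\eta|\leq2(J+h)n_*$. In the Gibbs state of
$H_\eta-V$ the average of $V$ is zero, and
\[
\Sp\e^{-\beta(H_\eta-V)}=z_{\eta_j}Z',\qquad
z_l=\sum_{n\geq0}\e^{-\beta[\varepsilon_ln+U_cn(n-1)/2]},\qquad
1\leq z_l\leq z_0.
\]
Here $Z'$ refers to the lattice without the site $j$ and does not depend on
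$\eta_j$. The Peierls-Bogolyubov inequality, used in both directions, yields
\begin{equation}
Z'\leq Z_\eta\leq RZ',\qquad R=z_0\,\e^{2\beta(J+h)n_*}.
\label{R}
\end{equation}
By \eqref{P}, the conditional probability of $\eta_j=k$, given all the other
occupations, is at least $\pi_k/R$.

\paragraph{Orthogonal integrals of motion.}
Number the sites $1,\dots,N$ and fix an integer $k\geq0$ with
$\varepsilon_k>0$. Let $I_j$ be the indicator of the event $\eta_j=k$, and
define
\begin{equation}
p_j=\mathsf P(\eta_j=k\mid\eta_1,\dots,\eta_{j-1})\geq\frac{\pi_k}{R},
\qquad D_j=1-\frac{I_j}{p_j}\,.
\end{equation}
The variable $D_j$ depends only on $\eta_1,\dots,\eta_j$, and its average at
fixed $\eta_1,\dots,\eta_{j-1}$ vanishes. So $\E\,D_iD_j=0$ for $i\neq j$,
however strongly the occupations are correlated. Also
$\E\,D_j^2=\E\,p_j^{-1}-1\leq\sigma^2\equiv R/\pi_k$. It follows that
$\E|\hat D_q|^2\leq\sigma^2$ for \emph{every} $q$. The Parseval and Schwarz
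relations then give
\begin{equation}
\frac{\sigma}{N}\sum_q\sqrt{F(q)}\geq\Big|\frac1N\sum_j\E\,m_jD_j\Big|
=\Big|\xi-\frac1N\sum_j\E\,\frac{m_jI_j}{p_j}\Big|.
\label{key}
\end{equation}
We must show that the last sum is small at large $k$, that is, that a heavily
occupied well expels the condensate.

\paragraph{Arbitrary hopping.}
If $\eta_j=k$, then \eqref{ee} and \eqref{nstar} give
$|m_j|^2\leq\nu_j\leq[\Theta+(J+h)n_*]/\varepsilon_k$. Since
$\E(I_j/p_j)=1$, we obtain
\begin{equation}
\frac1N\sum_q\sqrt{F(q)}\geq\sqrt{\frac{\pi_k}{R}}
\left[\,|\xi|-\sqrt{\frac{\Theta+(J+h)n_*}{\varepsilon_k}}\,\right].
\label{general}
\end{equation}
As $\varepsilon_k\to\infty$ with $k$, the right-hand side is positive for a
suitable $k$ whenever $\xi\neq0$.

\paragraph{Hopping of the usual sign.}
For $J_{ij}\geq0$ one can choose $k$ independently of $\xi$. Expand
$\e^{-\beta H_\eta}$ in powers of the hopping and the source, in the occupation
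number basis (with a cutoff on the total particle number, removed afterwards).
Every term is non-negative and is a non-increasing function of $\eta_j$. Hence
$m_i\geq0$ and $\av{n_jc_j}_\eta\geq0$, and both $Z_\eta$ and
$Z_\eta m_i=\Sp(c_i\e^{-\beta H_\eta})$ are non-increasing in $\eta_j$.

By \eqref{P}, the numbers $a_l=\E[m_i\mathbf 1(\eta_j=l)]/\pi_l$ are then
non-negative and non-increasing in $l$. Therefore
$\xi=\sum_l\pi_la_l\geq\Pi_ka_k$, where $\Pi_k=\pi_0+\dots+\pi_k$. The same
reasoning applies with $1$ in place of $m_i$, so
\begin{equation}
\E\,m_iI_j\leq\frac{\pi_k}{\Pi_k}\,\xi,\qquad\E\,I_j\leq\frac{\pi_k}{\Pi_k}\,.
\label{mono}
\end{equation}
The Gibbs average of the commutator \eqref{eom} is zero. Dropping
$U_c\av{n_jc_j}_\eta\geq0$, we find
\[
\varepsilon_km_j\leq\sum_iJ_{ji}m_i+h\qquad\text{if }\eta_j=k.
\]
Together with \eqref{mono} and $1/p_j\leq R/\pi_k$, this gives
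$\E(m_jI_j/p_j)\leq R(J\xi+h)/(\Pi_k\varepsilon_k)$. Substitution into
\eqref{key} proves the main inequality, valid for every $N$ and $h\geq0$:
\begin{equation}
\boxed{\;\frac1N\sum_q\sqrt{W(q)}\geq\frac1N\sum_q\sqrt{F(q)}\geq
\sqrt{\frac{\pi_k}{R}}\left[\xi-\frac{R\,(J\xi+h)}{\Pi_k\varepsilon_k}\right].\;}
\label{main}
\end{equation}
Evaluate $R$ at $h=0$, take the smallest $k$ with $\Pi_k\varepsilon_k>2RJ$,
and set
\begin{equation}
\kappa=\pi_k/(4R).
\label{kappa}
\end{equation}
Then $\lim N^{-1}\sum_q\sqrt{F(q)}\geq\sqrt\kappa\,|\xi|$.

\paragraph{Hard cores.}
The last inequality also holds in the HCB limit, for any hopping. Take $k=1$
and $n_*=1$. Now $m_jI_j=0$, so the right-hand side of \eqref{key} is $|\xi|$.
We have $Z_\eta=Z'$ for $\eta_j=1$. Since $\|V\|\leq J+h$, we have
$Z_\eta\leq(1+\e^{\beta(\mu-\delta)})\e^{\beta(J+h)}Z'$ for $\eta_j=0$. So one
can take $\sigma^2=(\e^{-\beta\mu}+\e^{-\beta\delta})\e^{\beta(J+h)}$, that is,
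\begin{equation}
\kappa=\e^{-\beta J}\big/\big(\e^{-\beta\mu}+\e^{-\beta\delta}\big).
\label{kappaHCB}
\end{equation}

\paragraph{Thermodynamic limit.}
Because of the square root, these bounds cannot be saturated by the condensate
or by a narrow peak around it. Indeed, $N^{-1}\sum_qF(q)=\E|m_i|^2\leq n_*$.
So a set $\mathcal S$ of at most $\alpha N$ wave vectors contributes at most
$\sqrt{\alpha n_*}$ to $N^{-1}\sum_q\sqrt{F(q)}$. Applying the Schwarz
inequality to the remaining wave vectors, we arrive at the following result.

\medskip\noindent
\emph{At any positive temperature, for any hopping, and both at finite
repulsion and in the HCB limit, $\lim\nNE>0$ throughout the SF phase. If
$J_{ij}\geq0$, or in the HCB limit, then}
\begin{equation}
\lim\nNE\geq\kappa|\xi|^2,\qquad
\lim\frac1N\sum_{q\notin\mathcal S}W(q)\geq
\big(\sqrt\kappa\,|\xi|-\sqrt{\alpha n_*}\,\big)^2,
\label{mainlim}
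\end{equation}
\emph{for any sets $\mathcal S$ of at most $\alpha N$ wave vectors with
$\alpha\leq\kappa|\xi|^2/n_*$. Here $\kappa$ is given by \eqref{kappa} or
\eqref{kappaHCB}.}

\medskip
Thus the non-ergodic weight occupies a finite fraction of the Brillouin zone.
The constant $\kappa$ depends on the lattice and the hopping only through $J$.
It is bounded away from zero on compact sets of parameters, including critical
and tricritical points. For $J_{ij}\geq0$, the inequalities
$0\leq m_i\leq\sqrt{n_*}$ also give $N^{-1}\sum_qF(q)\leq\sqrt{n_*}\,\xi$. The
weight carried by the conserved occupations is therefore nonzero in the SF
phase and only there.

\section{The hard-core boson limit and the vicinity of the tricritical point}

For hard cores, put $\rho=\av{n_i^b}$. Since $m_i=(1-\eta_i)m_i$, we have
$|\xi|^2\leq(1-\rho)\E|m_i|^2$. Also $F(0)\leq N\nBE$. Hence, for every $N$ and
$h$,
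\begin{equation}
\nNE\geq\frac{|\xi|^2}{1-\rho}-\nBE\,.
\label{hcbN}
\end{equation}
In the rest of this section the lattice is hypercubic with even side $L$,
$d\geq3$, and $J_{ij}=J/(2d)$ for nearest neighbours. We write
$\gamma_q=d^{-1}\sum_a\cos q_a$ and, as before, $c=X+\ii Y$. Then
$\av{X_i}=\xi\geq0$ and $\av{Y_i}=0$.

\paragraph{Condensate density.}
For an operator $A$, let $g(A)=\frac12\av{A^+A+AA^+}$, let
$\mathcal B(A)=\Theta\int_0^\beta\av{\e^{\tau H}A^+\e^{-\tau H}A}\,\mathrm d\tau$,
and let $\mathcal C(A)=\av{[A^+,[H,A]]}\geq0$. The spectral representation and
the bound $x\coth x\leq1+|x|$ give
\begin{equation}
g\leq\mathcal B+\tfrac12\sqrt{\beta\mathcal B\mathcal C}.
\label{FB}
\end{equation}
Consider the $q=0$ components. Gauge invariance gives
$\mathcal B(\hat Y_0)=\Theta\xi/(2h)$, while
$\mathcal B(\hat X_0-\av{\hat X_0})=\frac12\Theta\,\partial\xi/\partial h$. The
integral of $\partial\xi/\partial h$ over $h>0$ is at most $1/2$, and
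$\sum_LL^{-d}<\infty$. So $N^{-1}\partial\xi/\partial h\to0$ for almost every
$h$. The corresponding $\mathcal C$ are bounded. By \eqref{FB}, for such $h$
both $[g(\hat X_0)+g(\hat Y_0)]/N$ and $\nBE$ differ from $\xi^2$ by $o(1)$. We
let $h\to+0$ through these values. Then \eqref{hcbN} becomes, for all $\mu$,
$\delta$ and $\Theta$,
\begin{equation}
\boxed{\;\lim\nNE\geq\frac{\rho}{1-\rho}\,\xi^2.\;}
\label{hcb}
\end{equation}
For comparison, the numerator of the RPA formula \eqref{RPA} for hard cores is
$v=\xi^2[\coth^2(\beta E/2)/(1-\rho)-1]$, where $E$ is the splitting of the two
mixed levels. The exact bound is this expression with $\coth$ replaced by $1$.

\paragraph{Infrared bound.}
To show that $\xi>0$ does occur, set $\mu=\delta$. Then
\[
H=-\sum_i(\delta\,n_i^b+2hX_i)-\frac Jd\sum_{\av{ij}}(X_iX_j+Y_iY_j),
\]
where the last sum is over bonds. A single-site rotation about the $X$ axis
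makes $n^b$, $X$ and $Y$ simultaneously real. For such a nearest-neighbour
ferromagnetic Hamiltonian built from real matrices, reflection positivity gives
the infrared bound \cite{DLS} and the chessboard estimate \cite{FL}:
\begin{equation}
\mathcal B(\hat X_q),\ \mathcal B(\hat Y_q)\leq\frac{\Theta}{2J(1-\gamma_q)}
\quad(q\neq0),\qquad
\rho\leq\Big\langle\prod_in_i^b\Big\rangle^{1/N}=\frac{\e^{\beta\delta}}{Z^{1/N}}\,.
\label{RP}
\end{equation}
Put $g_q=g(\hat X_q)+g(\hat Y_q)$ and
$\mathcal C_q=\mathcal C(\hat X_q)+\mathcal C(\hat Y_q)$, and let
$w=\av{X_iX_j+Y_iY_j}$ for neighbouring sites. From \eqref{FB} and \eqref{RP},
\begin{equation}
g_q\leq\frac{\Theta}{J(1-\gamma_q)}
+\frac12\sqrt{\frac{\mathcal C_q}{J(1-\gamma_q)}}\qquad(q\neq0).
\label{gq}
\end{equation}
The spin-$\frac12$ algebra of $X$ and $Y$ gives the sum rules
\begin{equation}
\frac1N\sum_qg_q=\frac{1-\rho}2,\qquad\frac1N\sum_q\gamma_qg_q=w,\qquad
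\frac1N\sum_q\mathcal C_q=2Jw+2h\xi.
\label{sums}
\end{equation}
Let $G_d$ and $G_d'$ be the Brillouin zone averages of $1/(1-\gamma_q)$ and
$|\gamma_q|/(1-\gamma_q)$. Insert \eqref{gq} into the first two sum rules, and
use the Schwarz inequality, the third sum rule and $g_0/N\to\xi^2$. The
limiting values obey
\begin{equation}
\frac{1-\rho}2-\xi^2\leq\frac{\Theta G_d}J+\sqrt{\frac{G_dw}2},\qquad
w-\xi^2\leq\frac{\Theta G_d'}J+\sqrt{\frac{G_d'w}2}\,.
\label{two}
\end{equation}
The function $\gamma_q$ is the mean of its $d$ versions with one coordinate
omitted. By convexity, the zone averages of $(1-\gamma_q)^{-1}$ and
$(1-\gamma_q)^{-2}$ are thus non-increasing in $d$. The first gives
$G_d\leq G_3<1.52$ (Watson's integral). The second is finite for $d\geq5$, and
$\gamma_q^2$ has the average $1/(2d)$, so $G_d'=O(d^{-1/2})$.

\paragraph{Low temperatures.}
The product state with all $X_i=1/2$ shows that $Z\geq\e^{\beta JN/4}$. By
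\eqref{RP}, $\rho\leq\e^{-\beta(J/4-\delta)}$. The sum of $X_iX_j+Y_iY_j$ over
the neighbours $j$ of a site $i$ couples a spin $\frac12$ to a spin not larger
than $d$. Its norm is at most $(d+\frac12)/2$, so $w\leq(2d+1)/(8d)\leq7/24$.
The first inequality in \eqref{two} gives
\begin{equation}
\xi^2\geq0.029-1.52\,\Theta/J-\tfrac12\e^{-\beta(J/4-\delta)}.
\end{equation}
With \eqref{mainlim}, this proves that \emph{for every $d\geq3$ and
$\mu=\delta<J/4$, the nearest-neighbour model has $\lim\nNE>0$ at all
sufficiently low positive temperatures.}

\paragraph{Tricritical region.}
For a single-site density matrix $\varrho$, the MFA functional is
\[
\Phi(\varrho)=-\delta\Sp\varrho n^b-J\big[(\Sp\varrho X)^2+(\Sp\varrho Y)^2\big]
+\Theta\Sp\varrho\ln\varrho.
\]
We compare it with the exact state as in \cite{BC}. Let $\varrho_1$ be the
exact single-site density matrix. Subadditivity of entropy and the variational
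principle for product states give
\[
\Phi(\varrho_1)-J(w-\xi^2)-2h\xi\leq-\frac\Theta N\ln Z\leq\min\Phi.
\]
By \eqref{two}, $\lim\Phi(\varrho_1)\leq\min\Phi+O(d^{-1/4})$. Since $\Phi$ is
continuous on a compact set, $\lim\varrho_1$ approaches the set of minimizers
as $d\to\infty$.

Consider the line $\mu=\delta=\Theta\ln4$. Up to a gauge rotation, the
minimizers are proportional to $\exp(\beta\delta n^b+2uX)$, where $u\geq0$
minimizes $u^2\Theta/J-\ln(2+\cosh u)$. The $u^4$ term of this function
vanishes, so the line meets the tricritical point of the MFA at $\Theta=J/6$.
The equation for a nonzero stationary point is
\begin{equation}
\frac\Theta J=\frac{\sinh u}{2u\,(2+\cosh u)}\,.
\label{line}
\end{equation}
Its right-hand side decreases strictly from $1/6$ to $0$, because the ratios
$\frac13,\frac13,\frac15,\frac17,\dots$ of the Taylor coefficients of
$\sinh u/u$ and $2+\cosh u$ are non-increasing and not all equal. For
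$\Theta<J/6$ the point $u=0$ is unstable, so the unique positive root is the
minimizer. Its averages are
\[
\xi_u=\frac{\sinh u}{2(2+\cosh u)},\qquad\rho_u=\frac2{2+\cosh u},\qquad
n_u=\frac{1-\rho_u}2\,.
\]
Combining this with \eqref{hcb}, we obtain the following statement.

\medskip\noindent
\emph{Fix $u>0$ and $\epsilon>0$. Let $\Theta$ be given by \eqref{line}, and
let $\mu=\delta=\Theta\ln4$. For all sufficiently large $d$, the exact limiting
values of $\xi$, $\rho$ and $\av{n_i}$ are within $\epsilon$ of $\xi_u$,
$\rho_u$ and $n_u$. In particular $\xi>0$, and}
\begin{equation}
\lim\nNE\geq\Big(\frac2{\cosh u}-\epsilon\Big)\,\xi^2.
\label{tri}
\end{equation}

\medskip
The non-ergodic part thus exceeds the condensate when $\cosh u<2$, and the
coefficient $2/\cosh u$ tends to $2$ at the tricritical point. At $\cosh u=2$
we have, up to arbitrarily small errors, $\av{n_i}=1/4$, $\xi^2=3/64$,
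$\nNE\geq3/64$ and $n_{\mathrm E}\leq10/64$. The ratio $\nNE/n_{\mathrm E}$ is
then at least $0.3$, up to the same errors. This is a rigorous form of the RPA
observation of \cite{SV12} that the non-ergodic part becomes comparable with
the ergodic one.

\section{Hopping in the ground band and the standard model}

Finally, we show that the exact term \eqref{W} disappears for generic boundary
phases once all particles are mobile. Let the repulsion be finite, and let the
lattice be hypercubic with side $p$, an odd prime. Replace the hopping by
\begin{equation}
-\sum_{a=1}^d\Big[\e^{\ii\varphi_a}\big(J_cA_a^c+J_b\e^{\ii\psi_a}A_a^b\big)
+\text{h.c.}\Big],\qquad
A_a^c=\sum_ic^+_{i+e_a}c_i,\quad A_a^b=\sum_ib^+_{i+e_a}b_i,
\end{equation}
with $J_c,J_b\neq0$. For the standard BHM, omit the $b$-particles. The phases
may be arbitrarily small. The operator $\hat c_q$ changes the total
quasi-momentum. So $W(q)=0$ for $q\neq0$ as soon as different quasi-momenta have
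no energy level in common.

Start with $h=0$. Fix a direction $a$ and all phases except $\varphi_a$. Put
$x=\e^{\ii\varphi_a}$, $\zeta=\e^{2\pi\ii/p}$ and $r=\e^{\ii\psi_a}J_b/J_c$.
For all but countably many $\psi_a$, the number $r$ lies outside the field
$\mathbb Q(\zeta)$. Consider a sector with fixed particle numbers and a fixed
eigenvalue $\zeta^s$ of the translation by $e_a$. There $H$ is a finite matrix
whose entries are Laurent polynomials in $x$. Continuing to complex $x$,
\begin{equation}
-H(x)/(J_cx)\to A\equiv A_a^c+rA_a^b\qquad\text{as }x\to\infty.
\label{asym}
\end{equation}
The interaction has dropped out. The eigenvalues of $A$ are
$\sum_{k=0}^{p-1}(M_k^c+rM_k^b)\zeta^k$, where $M_k^{c,b}$ count the particles
with quasi-momentum index $k$ along $e_a$, and
$s\equiv\sum_kk(M_k^c+M_k^b)$ modulo $p$.

Suppose that two eigenvalues of $A$ coincide. As $r\notin\mathbb Q(\zeta)$,
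their $c$- and $b$-parts coincide separately. The polynomial
$1+z+\dots+z^{p-1}$ is irreducible over $\mathbb Q$, so for each species the two
sets of $M_k$ differ by a constant. Since $\sum_kk\equiv0$ modulo $p$, the two
values of $s$ are equal.

By \eqref{asym}, two sectors with different $s$ therefore have disjoint spectra
at large $x$. The resultant of their characteristic polynomials is then a
nonzero Laurent polynomial in $x$, and it has finitely many zeros. There are
countably many pairs of sectors and $d$ directions. So, for almost all phases,
different quasi-momenta have no common level at $h=0$.

The source preserves the quasi-momentum. It is infinitesimally bounded relative
to the Hamiltonian at $h=0$, which has a compact resolvent. By the Kato-Rellich
theorem \cite[Theorem VII.3.9]{Kato}, the levels with a given quasi-momentum
are real-analytic functions of $h$ on the whole real axis. Two such functions
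that differ at $h=0$ agree only on a discrete set. We conclude:

\medskip\noindent
\emph{In the standard BHM, and in the two-state model with $J_b\neq0$, on these
lattices and at every finite repulsion, $W(q)=0$ for all $q\neq0$, for almost
all phases and all $h$ outside a countable set.}

\medskip
At $J_b=0$ the argument fails, because $r=0\in\mathbb Q(\zeta)$. In that case
the bound \eqref{general} holds for all phases. For the standard BHM the exact
result differs from \eqref{RPA}. The RPA starts from isolated sites in a static
field, so it treats the populations of all single-site levels as conserved.

\section{Conclusions}

The non-ergodic contribution found in \cite{SV12} is an exact property of the
SF phase of the two-state BHM. It requires neither the RPA nor hard cores. It
is produced by the conserved ground state occupations, it obeys the bounds
\eqref{mainlim} and \eqref{hcb} in either order of the limits $N\to\infty$ and
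$t\to\infty$, and it is spread over a finite part of the Brillouin zone. In
high dimensions it is larger than the condensate near the mean field
tricritical point. In the standard BHM the RPA term survives at every finite
repulsion, while the exact term vanishes on prime lattices with generic phases.

Some questions remain. At finite repulsion our bound holds wherever a
condensate exists, but we have proved its existence only for hard cores at
$\mu=\delta$. The constant \eqref{kappa} is not optimal and is very small at
weak $U_{bc}$. The exact dependence of $W$ on $q$ is not determined. Finally,
section~6 takes the time average at finite $N$. It does not exclude a central
peak in the standard BHM whose width vanishes only as $N\to\infty$.

\end{document}
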